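\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,tikz}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\KK}{\mathbb K}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\OO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\newcommand{\pp}{\mathfrak p}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\fpt}{fpt}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\begin{document}
\title{Log canonical thresholds of binomial edge ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove LaClair's conjecture that the log canonical threshold of the binomial edge ideal of a graph equals the fractional path packing number of the graph. The proof counts the points of all jet schemes, and it applies to generalized binomial edge ideals as well. The same count determines the abscissae of convergence of the class counting zeta functions of all graphical groups. We show that these numbers can have arbitrary denominators, which answers two questions of Rossmann and Voll in the negative. Finally, we show that the formula fails for the $F$-pure threshold in every positive characteristic.
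\end{abstract}

\maketitle

\section{Introduction}\label{introduction}

Binomial edge ideals go back to Herzog, Hibi, Hreinsd\'ottir, Kahle and Rauh \cite{HHHKR} and, independently, to Ohtani \cite{O}. Let $G$ be a graph on $\{1,\ldots,n\}$ with edge set $E$, and let $S=\KK[x_1,\ldots,x_n,y_1,\ldots,y_n]$ for a field $\KK$. The \emph{binomial edge ideal} $J_G\subseteq S$ is generated by the minors $f_e=x_iy_j-x_jy_i$ with $e=\{i,j\}\in E$ and $i<j$. More generally, for $m\geq2$ the \emph{generalized binomial edge ideal} $J_{m,G}$ of Rauh \cite{Ra} is generated by those $2$-minors of a generic $m\times n$ matrix whose two columns form an edge of $G$. Thus $J_G=J_{2,G}$.

Many homological results on $J_G$ rest on one dichotomy, which originates in \cite{O} and \cite{EHH}. Where the column of a vertex $v$ vanishes, $G$ may be replaced by $G-v$. Where it does not vanish, $G$ may be replaced by the graph $G_v$ in which the neighbors of $v$ form a clique. Rouzbahani Malayeri, Saeedi Madani and Kiani \cite{RSK} bounded the regularity of $S/J_G$ for chordal graphs by following the number of maximal cliques through these two operations. They later extended the bound to all graphs \cite{RSK2}.

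Less is known about the singularities of $J_G$. Their basic numerical invariant is the \emph{log canonical threshold} $\lct(J_G)$ in characteristic zero, and the \emph{$F$-pure threshold} $\fpt(J_G)$ in positive characteristic. By Howald \cite{Ho}, the log canonical threshold of a monomial ideal is the value of a linear program. Shibuta and Takagi \cite{ST} obtained such a description for certain binomial ideals, and Blanco and Encinas \cite{BE} gave a procedure that computes the threshold of any given binomial ideal.

LaClair \cite{L} attached a linear program to every graph. For $\xi\in\RR^E$ and $A\subseteq E$ write $\xi(A)=\sum_{e\in A}\xi_e$. Let $E_v$ be the set of edges containing $v$, and $E[U]$ the set of edges contained in $U$. The \emph{fractional path packing number} $\lambda(G)$ is the maximum of $\xi(E)$ subject to
\[
\xi\geq0,\qquad \xi(E_v)\leq2\ \text{ for all }v,\qquad \xi(E[U])\leq|U|-1\ \text{ for all }U\neq\emptyset.
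\]
The integral solutions of this system are the unions of vertex disjoint paths.

\begin{Conjecture}[LaClair \cite{L}]\label{conj}
If $\KK$ has characteristic zero, then $\lct(J_G)=\lambda(G)$ for every graph $G$.
\end{Conjecture}

In \cite{L} the conjecture was proved for block graphs and for graphs of K\"onig type, and for these graphs $\fpt(J_G)=\lambda(G)$ was shown as well. We refer to \cite{W} for recent work on the second class, and to \cite{LM} for the $F$-purity of $S/J_G$. As far as we know, the general case of Conjecture \ref{conj} has remained open.

A related problem comes from group theory. Rossmann and Voll \cite{RV} studied the zeta functions that count conjugacy classes of the \emph{graphical groups} of $G$. For cographs they proved that the global abscissa of convergence $\alpha(G)$ and the real parts of all local poles are integers. In \cite[Question~1.8]{RV} they asked whether, for an arbitrary graph, $\alpha(G)$ is an integer and the real parts of the local poles lie in $\frac12\ZZ$. They also asked how these numbers relate to invariants of the graph.

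In this paper we prove Conjecture \ref{conj}, together with its analogue for every $J_{m,G}$. To do so we count the points of the jet schemes in terms of the largest weight of a forest. One step of the count is a weighted form of the dichotomy used in \cite{RSK}. We then express $\alpha(G)$ and the largest local pole in terms of $G$, and we answer both integrality questions negatively.

The paper is organized as follows. Section \ref{preliminaries} collects notation and the results that we quote. In Section \ref{main} we count the points of the jet schemes of $J_{m,G}$ and prove the conjecture in Theorem \ref{principal}. In Section \ref{groups} we treat graphical groups in Theorem \ref{abscissa}, and we construct graphs $\mathcal G_d$ with
\[
\lct(J_{\mathcal G_d})=5d-2-\frac1d .
\]
These graphs settle the two questions of Rossmann and Voll. They also show that in every positive characteristic there is a graph with $\fpt(J_G)<\lambda(G)$. We do not determine $\fpt(J_G)$ in general.

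\section{Preliminaries}\label{preliminaries}

All graphs are finite and simple. The graph $G$ has $n$ vertices and a nonempty edge set $E$. For a graph $H$, we write $\kappa(H)$ for the number of connected components and put $\rk H=|V(H)|-\kappa(H)$. The graph $H_v$ is obtained from $H$ by joining any two neighbors of $v$.

A \emph{forest} of $G$ is a possibly empty subset of $E$ that contains no cycle. We use the following theorem of Edmonds \cite{Ed}.

\begin{Theorem}\label{edmonds}
A vector $\xi\in\RR_{\geq0}^E$ is a convex combination of indicator vectors of forests if and only if $\xi(E[U])\leq|U|-1$ for every nonempty set $U$ of vertices.
\end{Theorem}

For $m\geq2$, let $\lambda_m(G)$ be the maximum of $\xi(E)$ subject to
\[
\xi\geq0,\qquad \xi(E_v)\leq m,\qquad \xi(E[U])\leq(m-1)(|U|-1)
\]
for all vertices $v$ and all $U\neq\emptyset$. In particular, $\lambda_2(G)=\lambda(G)$.

Let $I=(g_1,\ldots,g_r)$ be a nonzero proper homogeneous ideal of a polynomial ring in $N$ variables over $\KK$. For $\KK=\mathbb C$, the number $\lct(I)$ is the supremum of all $c$ such that $(\sum|g_i|^2)^{-c}$ is locally integrable. By homogeneity it suffices to test this at the origin. Over any field of characteristic zero, $\lct(I)$ is defined through a log resolution, and it is unchanged by field extensions.

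For $k\geq1$, let $Y_k(I)\subseteq\mathbb A^{kN}$ be the scheme of zeros of $I$ with coordinates in $\KK[t]/(t^k)$. This is the $(k-1)$-st \emph{jet scheme} of $I$. We use the following theorem of Musta\c{t}\u{a} \cite{Mu}.

\begin{Theorem}\label{mustata}
In characteristic zero, $\displaystyle\lct(I)=\inf_{k\geq1}\frac{\codim Y_k(I)}{k}$.
\end{Theorem}

Now let $\KK$ have characteristic $p>0$, and let $\mm$ be the homogeneous maximal ideal. For a power $Q$ of $p$ and an ideal $\mathfrak a$, the ideal $\mathfrak a^{[Q]}$ is generated by the $Q$-th powers of the elements of $\mathfrak a$. Then
\[
\fpt(I)=\lim_{Q\to\infty}\frac{\max\{r: I^r\nsubseteq\mm^{[Q]}\}}{Q},
\]
see \cite{MTW}.

Throughout, $\OO$ is a complete discrete valuation ring with uniformizer $\pi$ and with a finite residue field of $q$ elements. We denote by $\mu$ the Haar measure of total mass $1$ on a finitely generated free $\OO$-module. A vector in $\OO^m$ is \emph{primitive} if it does not lie in $\pi\OO^m$.

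\section{Jet schemes and the log canonical threshold}\label{main}

In this section we fix $m\geq2$ and count the zeros of $J_{m,G}$ over the rings $\OO/(\pi^k)$. Dividing a column by $\pi$ lowers the required order of vanishing at some edges only, so we have to work with weighted graphs.

A \emph{weighted graph} $\Gamma$ on a finite set $V$ assigns an integer $\Gamma(i,j)\geq0$ to each unordered pair of distinct elements of $V$. For $r\geq1$, its \emph{$r$-th layer} $\Gamma^{(r)}$ is the graph on $V$ whose edges are the pairs of weight at least $r$. We set
\[
\kappa(\Gamma)=\kappa(\Gamma^{(1)}),\qquad \rho(\Gamma)=\sum_{r\geq1}\rk\Gamma^{(r)}.
\]
The number $\rho(\Gamma)$ is the largest total weight of a forest on $V$. Indeed, the weight of a forest is the sum over $r$ of the number of its edges in $\Gamma^{(r)}$, and this number is at most $\rk\Gamma^{(r)}$. Equality holds for all $r$ if we start at the top layer and successively extend a spanning forest of each layer to one of the next.

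For $v\in V$ we define two new weighted graphs on $V$. The first, $\Gamma_v$, agrees with $\Gamma$ on the pairs containing $v$, and
\[
\Gamma_v(i,j)=\max\bigl\{\Gamma(i,j),\ \min\{\Gamma(i,v),\Gamma(j,v)\}\bigr\}\qquad(i,j\neq v).
\]
Its layers are the graphs $(\Gamma^{(r)})_v$. The second, $\Gamma^v$, is obtained by lowering by one every positive weight on a pair containing $v$. If all weights are $0$ or $1$, these operations complete the neighborhood of $v$ and isolate $v$, respectively. Finally, put
\[
Z(\Gamma)=\bigl\{z=(z_i)_{i\in V}\in(\OO^m)^V:\ z_i\wedge z_j\equiv0 \bmod \pi^{\Gamma(i,j)}\text{ for all }i\neq j\bigr\}.
\]

Our first lemma is the weighted form of the dichotomy used in \cite[Lemma~3.2]{RSK}. A similar case distinction is familiar from the study of jets of determinantal varieties, see \cite{KS}.

\begin{Lemma}\label{dichotomy}
Let $v\in V$ and $z\in(\OO^m)^V$.
\begin{enumerate}
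\item[(a)] If $z_v$ is primitive, then $z\in Z(\Gamma)$ if and only if $z\in Z(\Gamma_v)$.
\item[(b)] If $z_v=\pi z_v'$, and $z_i'=z_i$ for $i\neq v$, then $z\in Z(\Gamma)$ if and only if $z'\in Z(\Gamma^v)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) A primitive vector $u$ is part of a basis of $\OO^m$. Hence, for $u'\in\OO^m$ and $r\geq0$,
\begin{equation}\label{line}
u\wedge u'\equiv0\bmod\pi^r\quad\Longleftrightarrow\quad u'\in\OO u+\pi^r\OO^m.
\end{equation}
It follows that, for primitive $u$,
\begin{equation}\label{transitive}
u\wedge u'\equiv u\wedge u''\equiv0\bmod\pi^r\quad\Longrightarrow\quad u'\wedge u''\equiv0\bmod\pi^r.
\end{equation}
Taking $u=z_v$, $u'=z_i$, $u''=z_j$ and $r=\min\{\Gamma(i,v),\Gamma(j,v)\}$, we see that $z\in Z(\Gamma)$ implies $z\in Z(\Gamma_v)$. The converse holds because $\Gamma_v\geq\Gamma$.

(b) This follows from $z_v\wedge z_i=\pi(z_v'\wedge z_i)$.
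\end{proof}

Let $Z^*(\Gamma)$ be the set of those $z\in Z(\Gamma)$ for which every $z_i$ is primitive. Next we compute its measure by following $\rho$ and $\kappa$ through the completion and the deletion of a vertex.

\begin{Lemma}\label{primitive}
For every weighted graph $\Gamma$ on $V$,
\[
\mu(Z^*(\Gamma))=(1-q^{-m})^{\kappa(\Gamma)}\,(1-q^{-1})^{|V|-\kappa(\Gamma)}\,q^{-(m-1)\rho(\Gamma)}.
\]
\end{Lemma}

\begin{proof}
We use induction on $|V|$, the case $V=\emptyset$ being trivial. Choose $v\in V$. Let $h$ be the largest weight of a pair containing $v$, with $h=0$ if $V=\{v\}$. Let $\Gamma'$ be the restriction of $\Gamma_v$ to $V\setminus\{v\}$.

For any graph $H$, two vertices other than $v$ are connected in $H_v-v$ if and only if they are connected in $H$. So $\rk(H_v-v)$ equals $\rk H$ if $v$ is isolated in $H$, and $\rk H-1$ otherwise. Since $v$ is isolated in $\Gamma^{(r)}$ exactly when $r>h$, we get
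\begin{equation}\label{drop}
\rho(\Gamma)=\rho(\Gamma')+h,\qquad
\kappa(\Gamma)=\begin{cases}\kappa(\Gamma')+1&\text{if }h=0,\\ \kappa(\Gamma')&\text{if }h>0.\end{cases}
\end{equation}

By Lemma \ref{dichotomy}(a) we have $Z^*(\Gamma)=Z^*(\Gamma_v)$, so forgetting $z_v$ maps $Z^*(\Gamma)$ to $Z^*(\Gamma')$. Fix $(z_i)_{i\neq v}\in Z^*(\Gamma')$. Its fiber consists of the primitive $z_v$ with
\begin{equation}\label{fiber}
z_v\wedge z_i\equiv0\bmod\pi^{\Gamma(i,v)}\qquad\text{for all }i\neq v.
\end{equation}
If $h=0$, this condition is empty and the fiber has measure $1-q^{-m}$.

Suppose that $h>0$, and choose $j$ with $\Gamma(j,v)=h$. For $i\neq j,v$ we have $\Gamma'(i,j)\geq\Gamma(i,v)$ by the definition of $\Gamma_v$. Applying \eqref{transitive} with $u=z_j$, we find that \eqref{fiber} is equivalent to the single congruence $z_v\wedge z_j\equiv0\bmod\pi^h$. Write $z_v$ in a basis whose first element is $z_j$. By \eqref{line}, $z_v$ lies in the fiber exactly when its first coordinate is a unit and the other $m-1$ coordinates are divisible by $\pi^h$. Hence the fiber has measure $(1-q^{-1})q^{-(m-1)h}$.

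In both cases the assertion follows from \eqref{drop} and the induction hypothesis.
\end{proof}

We now return to the graph $G$. For $w\in\RR_{\geq0}^n$ put $|w|=\sum_iw_i$ and
\[
\varphi(w)=m|w|+(m-1)\max_F\sum_{\{i,j\}\in F}(1-w_i-w_j),
\]
where $F$ runs over the forests of $G$. For $k\geq1$ and $w\in\{0,\ldots,k\}^n$, let $H_{k,w}$ be the graph whose vertices are the $i$ with $w_i<k$ and whose edges are the $\{i,j\}\in E$ with $w_i+w_j<k$. The preceding lemmas give the following count.

\begin{Theorem}\label{count}
The number of zeros of $J_{m,G}$ with coordinates in $\OO/(\pi^k)$ is
\[
N_k(q)=q^{kmn}\sum_{w\in\{0,\ldots,k\}^n}(1-q^{-m})^{\kappa(H_{k,w})}\,(1-q^{-1})^{\rk H_{k,w}}\,q^{-k\varphi(w/k)}.
\]
It is a polynomial in $q-1$ with nonnegative integer coefficients.
\end{Theorem}

\begin{proof}
Let $\Gamma$ have weight $k$ on the edges of $G$ and weight $0$ elsewhere. The number in question is $q^{kmn}\mu(Z(\Gamma))$. For $z\in Z(\Gamma)$, let $w_i$ be the largest integer in $\{0,\ldots,k\}$ such that $\pi^{w_i}$ divides $z_i$. This partitions $Z(\Gamma)$ into sets $Z_w$.

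Fix $w$ and write $z_i=\pi^{w_i}z_i'$. Let $\Gamma_{k,w}$ have weight $\max\{0,k-w_i-w_j\}$ on each $\{i,j\}\in E$ and weight $0$ elsewhere. By repeated use of Lemma \ref{dichotomy}(b), we have $z\in Z_w$ if and only if $z'\in Z(\Gamma_{k,w})$ and $z_i'$ is primitive whenever $w_i<k$. A vertex with $w_i=k$ lies on no pair of positive weight, so for such a vertex $z_i'$ is arbitrary. The restriction of $\Gamma_{k,w}$ to the other vertices has first layer $H_{k,w}$. Therefore Lemma \ref{primitive} gives
\[
\mu(Z_w)=q^{-m|w|}(1-q^{-m})^{\kappa(H_{k,w})}(1-q^{-1})^{\rk H_{k,w}}q^{-(m-1)\rho(\Gamma_{k,w})}.
\]
Subsets of forests are forests, so edges with $k-w_i-w_j\leq0$ may be omitted in the maximum defining $\varphi(w/k)$. Hence
\begin{equation}\label{phirho}
k\varphi(w/k)=m|w|+(m-1)\rho(\Gamma_{k,w}),
\end{equation}
and the formula follows.

Each $q^{kmn}\mu(Z_w)$ counts a set of matrices over $\OO/(\pi^k)$. It has the form $q^a(q-1)^b(q^m-1)^c$ with integers $a,b,c$ independent of $q$ and $b,c\geq0$. As it is an integer, $a\geq0$. This proves the last assertion.
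\end{proof}

By \eqref{phirho}, the number
\[
\nu_k(G)=\min\bigl\{k\varphi(w/k):\ w\in\{0,\ldots,k\}^n\bigr\}
\]
is an integer. It has the following geometric meaning.

\begin{Corollary}\label{codim}
Over every field, $\codim Y_k(J_{m,G})=\nu_k(G)$.
\end{Corollary}

\begin{proof}
The scheme $Y_k(J_{m,G})$ is defined over $\ZZ$. By Theorem \ref{count} with $\OO=\mathbb F_q[[t]]$, it has $N_k(q)$ points over every finite field $\mathbb F_q$. Each summand of $N_k$ is monic in $q$, so $\deg N_k=kmn-\nu_k(G)$. By the Lang--Weil estimates, this degree is the dimension of the scheme in every positive characteristic. The fiber over $\mathbb Q$ has the same dimension as almost all closed fibers, so the result also holds in characteristic zero.
\end{proof}

In the next lemma we compare $\nu_k(G)$ with the linear program. The function $\varphi$ is a Lagrangian relaxation of the degree constraints, of the kind introduced by Held and Karp \cite{HK} for the traveling salesman problem.

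\begin{Lemma}\label{duality}
We have $\nu_k(G)\geq k\lambda_m(G)$ for all $k\geq1$, with equality for some $k$.
\end{Lemma}

\begin{proof}
By Theorem \ref{edmonds}, $\lambda_m(G)$ is the maximum of $(m-1)\sum_F\theta_F|F|$ over all real numbers $\theta_F\geq0$, indexed by the forests of $G$, such that
\[
\sum_F\theta_F=1,\qquad (m-1)\sum_F\theta_F|F\cap E_v|\leq m\quad\text{for all }v.
\]
The dual program minimizes $m|w|+\eta$ over $w\in\RR^n_{\geq0}$ and $\eta\in\RR$, subject to
\[
\eta\geq(m-1)\Bigl(|F|-\sum_vw_v|F\cap E_v|\Bigr)=(m-1)\sum_{\{i,j\}\in F}(1-w_i-w_j)
\]
for every forest $F$. By linear programming duality, $\lambda_m(G)=\min_{w\geq0}\varphi(w)$, and the minimum is attained at a rational point $w^*$. This gives the inequality.

If $w_v^*>1$, then replacing $w^*_v$ by $1$ lowers $|w^*|$. It does not change the maximum over $F$, because the edges at $v$ contribute at most $0$ both before and after the replacement. This contradicts minimality, so $w^*\in[0,1]^n$. Equality therefore holds for every $k$ with $kw^*\in\ZZ^n$.
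\end{proof}

We can now prove our main result.

\begin{Theorem}\label{principal}
Let $\KK$ have characteristic zero. Then $\lct(J_{m,G})=\lambda_m(G)$ for every graph $G$ and every $m\geq2$. In particular, Conjecture \ref{conj} holds.
\end{Theorem}

\begin{proof}
By Theorem \ref{mustata} and Corollary \ref{codim}, we have $\lct(J_{m,G})=\inf_k\nu_k(G)/k$. By Lemma \ref{duality}, this infimum is $\lambda_m(G)$.
\end{proof}

Let us compare these results with two known formulas. If $m=2$, $k=1$ and $w$ is the indicator vector of a set $T$, then $\varphi(w)=n+|T|-\kappa(G-T)$. So Corollary \ref{codim} extends the formula of \cite{HHHKR} for the height of $J_G$ to all jet schemes. If $G$ is complete, then by symmetry some constant vector $\xi$ is optimal, and we get
\[
\lambda_m(G)=\min\{(m-1)(n-1),\,mn/2\}.
\]
This is the known threshold of the ideal of all $2$-minors, see \cite{D}.

\section{Graphical groups and thresholds with large denominators}\label{groups}

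From now on $m=2$. For a commutative ring $R$, the \emph{graphical group} $\mathbf G(R)$ of $G$ is, up to isomorphism, the set $R^n\times R^E$ with the product
\[
(x,s)(y,t)=\bigl(x+y,\ s+t+(x_iy_j)_{\{i,j\}\in E,\,i<j}\bigr),
\]
see \cite{RV}. Let $\cl(H)$ denote the number of conjugacy classes of a finite group $H$. The local and the global \emph{class counting zeta functions} of $G$ are
\[
\zeta_{G,\OO}(s)=\sum_{k\geq0}\cl\bigl(\mathbf G(\OO/(\pi^k))\bigr)\,q^{-ks},\qquad
\zeta_{G,A}(s)=\sum_{\mathfrak a}\cl\bigl(\mathbf G(A/\mathfrak a)\bigr)\,|A/\mathfrak a|^{-s}.
\]
Here $A$ is the ring of integers of a number field, and $\mathfrak a$ runs over its nonzero ideals. By \cite{RV}, $\zeta_{G,\OO}(s)$ is a rational function of $q^{-s}$. We write $\alpha(G)$ for the abscissa of convergence of $\zeta_{G,A}(s)$, which does not depend on $A$.

\begin{Theorem}\label{abscissa}
For every graph $G$ the following statements hold.
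\begin{enumerate}
\item[(a)] $\cl\bigl(\mathbf G(\OO/(\pi^k))\bigr)=q^{k(|E|-n)}N_k(q)$ for all $k\geq1$.
\item[(b)] The abscissa of convergence of $\zeta_{G,\OO}(s)$ is $n+|E|-\lambda(G)$, and this number is a pole.
\item[(c)] $\displaystyle\alpha(G)=n+|E|-\min_{k\geq1}\frac{\nu_k(G)-1}{k}$.
\end{enumerate}
\end{Theorem}

\begin{proof}
(a) Let $R=\OO/(\pi^k)$. Two elements $(x,s)$ and $(y,t)$ commute if and only if $(x,y)$ is a zero of $J_G$. So $\mathbf G(R)$ has $|R|^{2|E|}N_k(q)$ commuting pairs. Dividing by the order $|R|^{n+|E|}$ of the group gives the number of conjugacy classes.

(b) Write $\nu_k=\nu_k(G)$ and $\mu_k(q)=q^{-2kn}N_k(q)$, and put $\sigma=s-n-|E|$. By (a),
\[
\zeta_{G,\OO}(s)=1+\sum_{k\geq1}\mu_k(q)\,q^{-k\sigma}.
\]
The sum in Theorem \ref{count} has $(k+1)^n$ terms. In each of them, $q^{-k\varphi(w/k)}$ is multiplied by at most $n$ factors, all lying in $[\frac12,1]$. Hence
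\begin{equation}\label{estimate}
2^{-n}q^{-\nu_k}\leq\mu_k(q)\leq(k+1)^nq^{-\nu_k}.
\end{equation}
By Lemma \ref{duality}, $\limsup_k\mu_k(q)^{1/k}=q^{-\lambda(G)}$, which gives the abscissa. A power series with nonnegative coefficients is singular at its radius of convergence. Since ours is rational, this singularity is a pole.

(c) By Lemma \ref{duality} we have $(\nu_k-1)/k\geq\lambda(G)-1/k$, with equality for some $k=k_0$. So the minimum $\beta$ of the numbers $(\nu_k-1)/k$ exists, and it is attained at some $k\leq k_0$.

By the Chinese remainder theorem, $\zeta_{G,A}$ is the product of the local zeta functions of the completions of $A$. For real $s$, it therefore converges if and only if
\[
\sum_{\pp}\sum_{k\geq1}\mu_k(q_\pp)\,q_\pp^{-k\sigma}<\infty,
\]
where $\pp$ runs over the maximal ideals of $A$ and $q_\pp=|A/\pp|$. If $\sigma\leq-\beta$, then $\nu_k+k\sigma\leq1$ for some $k$. By \eqref{estimate} the sum is then at least $2^{-n}\sum_\pp q_\pp^{-1}=\infty$. If $\sigma=-\beta+\varepsilon$ with $\varepsilon>0$, then $\nu_k+k\sigma\geq1+k\varepsilon$ for all $k$. By \eqref{estimate} the sum is then at most
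\[
\Bigl(\sum_\pp q_\pp^{-1-\varepsilon}\Bigr)\Bigl(\sum_{k\geq1}(k+1)^n2^{-(k-1)\varepsilon}\Bigr)<\infty.\qedhere
\]
\end{proof}

That the class numbers in (a) are polynomials in $q$ was proved in \cite{RV}, and for $k=1$ an explicit formula is due to Rossmann \cite{Ro}. Forests also appear in the description of the relevant ideals of minors in \cite{RV2}.

The closely related subtour polytope of the traveling salesman problem is known to have vertices with large denominators \cite{BP}. We need graphs for which such a denominator survives in the unweighted optimum $\lambda(G)$.

\begin{Definition}
Let $d\geq2$, and let $C$ be the cycle $o,b_1,a_1,b_2,a_2,\ldots,b_d,a_d,o$ of length $2d+1$. For $1\leq i\leq d-1$, add new vertices $u_i$ and $v_i$, the path $b_i,u_i,v_i,a_{i+1}$, and one pendant edge at each of $u_i$ and $v_i$. We denote the resulting graph by $\mathcal G_d$.
\end{Definition}

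The graph $\mathcal G_d$ has $6d-3$ vertices, $7d-4$ edges and maximum degree three, see Figure \ref{figure}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1]
\draw (0,0)--(5,0);
\draw[rounded corners=12pt] (0,0)--(0,2.4)--(5,2.4)--(5,0);
\draw (0,0)--(1,1)--(2,1)--(3,0);
\draw (1,1)--(1,1.8);
\draw (2,1)--(2,1.8);
\draw (2,0)--(3,-1)--(4,-1)--(5,0);
\draw (3,-1)--(3,-1.8);
\draw (4,-1)--(4,-1.8);
\foreach \x/\y in {0/0,1/0,2/0,3/0,4/0,5/0,2.5/2.4,1/1,2/1,1/1.8,2/1.8,3/-1,4/-1,3/-1.8,4/-1.8}
  \fill (\x,\y) circle (1.8pt);
\node[above] at (2.5,2.4) {$o$};
\node[left] at (0,0) {$b_1$};
\node[below] at (1,0) {$a_1$};
\node[above] at (2,0) {$b_2$};
\node[below] at (3,0) {$a_2$};
\node[above] at (4,0) {$b_3$};
\node[right] at (5,0) {$a_3$};
\node[above left] at (1,1) {$u_1$};
\node[above right] at (2,1) {$v_1$};
\node[below left] at (3,-1) {$u_2$};
\node[below right] at (4,-1) {$v_2$};
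\end{tikzpicture}
\caption{The graph $\mathcal G_3$, for which $\lct(J_{\mathcal G_3})=38/3$.}
\label{figure}
\end{figure}

\begin{Proposition}\label{family}
We have $\lambda(\mathcal G_d)=5d-2-\frac1d$ and $\nu_d(\mathcal G_d)=d\lambda(\mathcal G_d)$.
\end{Proposition}

\begin{proof}
For $1\leq j\leq d$, let $F_j$ consist of the following edges: all pendant edges, all edges of $C$ except $b_ja_j$, the edges $u_iv_i$ with $i\neq j$, and, if $j<d$, the edges $b_ju_j$ and $v_ja_{j+1}$. Each $F_j$ is a forest.

Let $\xi$ be the average of their indicator vectors. It equals $1-1/d$ on the edges $b_ia_i$ and $u_iv_i$, it equals $1/d$ on the edges $b_iu_i$ and $v_ia_{i+1}$, and it equals $1$ elsewhere. Every vertex of degree three lies on one edge of each of these three kinds, so $\xi(E_v)\leq2$ for all $v$. Thus $\xi$ is feasible. Since $|F_j|=5d-2$ for $j<d$ and $|F_d|=5d-3$, we get $\lambda(\mathcal G_d)\geq5d-2-1/d$.

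For the reverse inequality take $k=d$ and
\[
w_{a_i}=i-1,\qquad w_{b_i}=d-i,\qquad w_{u_i}=i,\qquad w_{v_i}=d-i,
\]
with $w=0$ at the remaining vertices. Then $|w|=2d(d-1)$. The weights of $\Gamma_{d,w}$ are as follows.
\begin{itemize}
\item The edges of the paths $b_i,u_i,v_i,a_{i+1}$ have weight $0$.
\item The pendant edges at $u_i$ and $v_i$ have weights $d-i$ and $i$.
\item The edges $a_ib_{i+1}$ with $1\leq i\leq d-1$ have weight $2$, and the other $d+2$ edges of $C$ have weight $1$.
\end{itemize}
The cycle $C$ has total weight $3d$, so $\rho(\Gamma_{d,w})=d(d-1)+3d-1$. By Lemma \ref{duality} and \eqref{phirho},
\[
d\lambda(\mathcal G_d)\leq\nu_d(\mathcal G_d)\leq4d(d-1)+d(d-1)+3d-1=5d^2-2d-1.
\]
Both assertions follow.
\end{proof}

Combining this with Theorem \ref{abscissa}, we answer the two questions of Rossmann and Voll.

\begin{Corollary}\label{answers}
Let $d\geq2$.
\begin{enumerate}
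\item[(a)] The function $\zeta_{\mathcal G_d,\OO}(s)$ has a pole at $s=8d-5+\frac1d$. For $d\geq3$ this pole does not lie in $\frac12\ZZ$.
\item[(b)] There is a connected graph $\mathcal H_d$ with $\alpha(\mathcal H_d)\in\ZZ+\frac1d$.
\end{enumerate}
\end{Corollary}

\begin{proof}
(a) This follows from Theorem \ref{abscissa}(b) and Proposition \ref{family}.

(b) Take the disjoint union of $d$ copies of $\mathcal G_d$ and a path $P$ with two edges. Let $\mathcal H_d$ be obtained by joining the middle vertex $c$ of $P$ to one vertex of each copy.

By its definition, $\nu_k$ is additive on disjoint unions and does not decrease when edges are added. Moreover, $\nu_k(P)\geq k\lambda(P)=2k$. Hence $\nu_k(\mathcal H_d)\geq d\nu_k(\mathcal G_d)+2k$. Equality holds, as we see by taking $w_c=k$, $w=0$ at the ends of $P$, and an optimal $w$ on each copy.

Put $M=d\lambda(\mathcal G_d)+2=5d^2-2d+1$. Let $k<d$. Since $\nu_k(\mathcal G_d)$ is an integer and is at least $k(5d-2)-k/d$, it is at least $k(5d-2)$. Thus
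\[
\frac{\nu_k(\mathcal H_d)-1}{k}\geq M+1-\frac1k\geq M.
\]
For $k\geq d$, Lemma \ref{duality} shows that the left side is at least $M-1/k\geq M-1/d$. By Proposition \ref{family}, equality holds for $k=d$. So the minimum in Theorem \ref{abscissa}(c) is $M-1/d$.
\end{proof}

We close with the $F$-pure threshold. The equality $\fpt(J_G)=\lambda(G)$, known from \cite{L} for block graphs and graphs of K\"onig type, does not extend to all graphs. The obstruction is carrying in base $p$, which is familiar from the thresholds of diagonal hypersurfaces \cite{He}.

\begin{Theorem}\label{fpt}
Let $\KK$ have characteristic $p>0$, and let $d\geq2$. Then
\[
\fpt(J_{\mathcal G_d})\leq5d-2-\frac1p\left\lceil\frac{p-1}{d}\right\rceil .
\]
In particular, $\fpt(J_{\mathcal G_d})<\lambda(\mathcal G_d)$ whenever $p\not\equiv0,1\pmod d$.
\end{Theorem}

\begin{proof}
Let $Q\geq p$ be a power of $p$, and suppose that $f=\prod_ef_e^{c_e}\notin\mm^{[Q]}$. We bound $r=\sum_ec_e$. Since $f_e^Q\in\mm^{[Q]}$, the integers $\gamma_e=Q-1-c_e$ are nonnegative. The polynomial $f$ is homogeneous in $x_v,y_v$ of degree $\sum_{e\in E_v}c_e$, so this sum is at most $2(Q-1)$ for every vertex $v$.

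Put $a_0=b_{d+1}=o$. For $1\leq j\leq d$, let $P_j$ be the set of the three edges of the path $a_{j-1},b_j,a_j,b_{j+1}$. The sets $P_1,\ldots,P_d$ cover the edges of $C$. Consider
\[
T_j=\{b_i,v_i: 1\leq i<j\}\cup\{u_i,a_{i+1}: j\leq i\leq d-1\}.
\]
This set has $2(d-1)$ vertices, and it meets all edges except those of $P_j$ and $d-1$ pendant edges. Therefore, for every $j$,
\begin{equation}\label{cover}
r\leq5(d-1)(Q-1)+\sum_{e\in P_j}c_e=(5d-2)(Q-1)-\sum_{e\in P_j}\gamma_e.
\end{equation}

Let $\pp\subseteq\mm$ be the prime ideal generated by all $2$-minors of the columns indexed by $V(C)$. The Frobenius map of $S$ is flat, so $\pp^{[Q]}$ is $\pp$-primary. The factor $\prod_{e\in E(C)}f_e^{c_e}$ of $f$ does not lie in $\pp^{[Q]}$, and hence it does not lie in $\pp^{[Q]}S_\pp$.

Orient $C$ cyclically. For an edge $e$ of $C$ directed from $i$ to $j$, put
\[
\ell_e=\frac{y_j}{x_j}-\frac{y_i}{x_i}\in\pp S_\pp.
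\]
Then $\ell_e$ is a unit multiple of $f_e$ in $S_\pp$, so $\prod_{e\in E(C)}\ell_e^{c_e}\notin\pp^{[Q]}S_\pp$. Also $\sum_{e\in E(C)}\ell_e=0$.

Fix $e_0\in E(C)$, substitute $\ell_{e_0}=-\sum_{e\neq e_0}\ell_e$ in this product, and expand. Some term must have a nonzero coefficient and all exponents at most $Q-1$. So there are integers $0\leq\delta_e\leq\gamma_e$, for $e\in E(C)\setminus\{e_0\}$, whose sum is $c_{e_0}$ and whose multinomial coefficient is nonzero modulo $p$. By Kummer's theorem, they add without carrying in base $p$.

Put $\delta_{e_0}=\gamma_{e_0}$. The numbers $c_{e_0}$ and $\delta_{e_0}$ have sum $Q-1$, so they also add without carrying. Consequently the digits at the place $Q/p$ of the numbers $\delta_e$, $e\in E(C)$, have sum $p-1$. For some $j$, the digits belonging to the edges of $P_j$ have sum at least $\lceil(p-1)/d\rceil$. For this $j$,
\[
\sum_{e\in P_j}\gamma_e\geq\sum_{e\in P_j}\delta_e\geq\left\lceil\frac{p-1}{d}\right\rceil\frac Qp .
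\]
Inserting this in \eqref{cover}, dividing by $Q$ and letting $Q\to\infty$ gives the bound. Finally, if $p\not\equiv0,1\pmod d$, then $\lceil(p-1)/d\rceil>p/d$, and Proposition \ref{family} gives the last assertion.
\end{proof}

Taking $d=p+1$, we obtain in every positive characteristic a graph with $\fpt(J_G)<\lambda(G)$. The single graph $\mathcal G_3$ of Figure \ref{figure} has this property for all primes $p\equiv2\pmod3$.

\begin{thebibliography}{99}

\bibitem{BE} R. Blanco, S. Encinas, \emph{A procedure for computing the log canonical threshold of a binomial ideal}, Manuscripta Math. 155 (2018), 141--181.

\bibitem{BP} S. C. Boyd, W. R. Pulleyblank, \emph{Optimizing over the subtour polytope of the travelling salesman problem}, Math. Programming 49 (1990), 163--187.

\bibitem{D} R. Docampo, \emph{Arcs on determinantal varieties}, Trans. Amer. Math. Soc. 365 (2013), 2241--2269.

\bibitem{Ed} J. Edmonds, \emph{Matroids and the greedy algorithm}, Math. Programming 1 (1971), 127--136.

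\bibitem{EHH} V. Ene, J. Herzog, T. Hibi, \emph{Cohen--Macaulay binomial edge ideals}, Nagoya Math. J. 204 (2011), 57--68.

\bibitem{HK} M. Held, R. M. Karp, \emph{The traveling-salesman problem and minimum spanning trees}, Operations Res. 18 (1970), 1138--1162.

\bibitem{He} D. J. Hern\'andez, \emph{$F$-invariants of diagonal hypersurfaces}, Proc. Amer. Math. Soc. 143 (2015), 87--104.

\bibitem{HHHKR} J. Herzog, T. Hibi, F. Hreinsd\'ottir, T. Kahle, J. Rauh, \emph{Binomial edge ideals and conditional independence statements}, Adv. Appl. Math. 45 (2010), 317--333.

\bibitem{Ho} J. A. Howald, \emph{Multiplier ideals of monomial ideals}, Trans. Amer. Math. Soc. 353 (2001), 2665--2671.

\bibitem{KS} T. Ko\v{s}ir, B. A. Sethuraman, \emph{Determinantal varieties over truncated polynomial rings}, J. Pure Appl. Algebra 195 (2005), 75--95.

\bibitem{L} A. LaClair, \emph{Invariants of binomial edge ideals via linear programs}, arXiv:2304.13299.

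\bibitem{LM} A. LaClair, J. McCullough, \emph{$F$-purity of binomial edge ideals}, arXiv:2601.15403.

\bibitem{Mu} M. Musta\c{t}\u{a}, \emph{Singularities of pairs via jet schemes}, J. Amer. Math. Soc. 15 (2002), 599--615.

\bibitem{MTW} M. Musta\c{t}\u{a}, S. Takagi, K.-i. Watanabe, \emph{$F$-thresholds and Bernstein--Sato polynomials}, European Congress of Mathematics, Eur. Math. Soc., Z\"urich, 2005, 341--364.

\bibitem{O} M. Ohtani, \emph{Graphs and ideals generated by some 2-minors}, Comm. Algebra 39 (2011), 905--917.

\bibitem{Ra} J. Rauh, \emph{Generalized binomial edge ideals}, Adv. Appl. Math. 50 (2013), 409--414.

\bibitem{Ro} T. Rossmann, \emph{Enumerating conjugacy classes of graphical groups over finite fields}, Bull. Lond. Math. Soc. 54 (2022), 1923--1943.

\bibitem{RV} T. Rossmann, C. Voll, \emph{Groups, graphs, and hypergraphs: average sizes of kernels of generic matrices with support constraints}, Mem. Amer. Math. Soc. 294 (2024), no. 1465.

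\bibitem{RV2} T. Rossmann, C. Voll, \emph{Ask zeta functions of joins of graphs}, preprint (2025).

\bibitem{RSK} M. Rouzbahani Malayeri, S. Saeedi Madani, D. Kiani, \emph{Regularity of binomial edge ideals of chordal graphs}, Collect. Math. 72 (2021), 411--422.

\bibitem{RSK2} M. Rouzbahani Malayeri, S. Saeedi Madani, D. Kiani, \emph{A proof for a conjecture on the regularity of binomial edge ideals}, J. Combin. Theory Ser. A 180 (2021), 105432.

\bibitem{ST} T. Shibuta, S. Takagi, \emph{Log canonical thresholds of binomial ideals}, Manuscripta Math. 130 (2009), 45--61.

\bibitem{W} D. Williams, \emph{Binomial edge ideals of K\"onig type}, arXiv:2605.24933.

\end{thebibliography}
\end{document}
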